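# Graph tangles are not decided by majority vote

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel, Hundertmark and Lemanczyk asked whether every tangle in a graph is induced by the majority vote of some set of vertices. We show that the answer is no, with an explicit counterexample of every order $k\ge70$. The answer remains no for $k$-tangles that extend to tangles of order $(1+\varepsilon)k$, for some absolute $\varepsilon>0$. It also remains no if each vertex may cast up to $k^{1/6-o(1)}$ votes. On the positive side, $O(k^3)$ votes in total always suffice.

## 1. Introduction

All graphs are finite. A *separation* of a graph $G=(V,E)$ is a pair $(A,B)$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$. A *$k$-tangle* [12] is a set $\tau$ consisting of exactly one of $(A,B)$ and $(B,A)$ for each separation of order less than $k$, such that
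$$G[A_1]\cup G[A_2]\cup G[A_3]\neq G\qquad\text{for all }(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\tau .$$
It *extends* to a tangle $\tau'$ of $G$ if $\tau\subseteq\tau'$.

A set $X\subseteq V$ *induces*, or *decides*, $\tau$ if $|X\cap A|<|X\cap B|$ for all $(A,B)\in\tau$. More generally, a *weight function* $w\colon V\to\mathbb Z_{\ge0}$ induces $\tau$ if $w(A)<w(B)$ for all $(A,B)\in\tau$.

Tangles are meant to describe clusters: a cluster orients each low-order separation towards the side that contains most of it. This is the starting point of Diestel, Elbracht, Erde and Teegen [2], who transfer tangles between dual separation systems by majority vote and raise the problem of finding the tangles that have deciders. The basic question is whether all graph tangles arise in this way.

**Problem** (Diestel, Hundertmark and Lemanczyk [4, Section 7]). Is every tangle in a graph induced by a set of vertices?

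### Previous results

* The answer is yes for $k\le3$ (Elbracht [5]; it also follows from Grohe [9]). It is also yes for $k$-tangles in $(k-1)$-connected graphs with at least $4(k-1)$ vertices [5].
* Every $k$-tangle that extends to a $2k$-tangle is induced by a set (Diestel, Elbracht and Jacobs [3]).
* Every tangle in a graph is induced by a weight function (Elbracht, Kneip and Teegen [6]).
* Albrechtsen, von Bergen, Jacobs, Knappe and Wollan [1] reduced the problem to graphs with $O(3^{k^{k^5}})$ edges. They deduced that the total weight can be bounded by a function of $k$, and they record the problem as open for all $k\geq4$.

Counterexamples were known in other settings, such as matroids and edge-tangles of hypergraphs, where even weight functions can fail to exist [3, 6].

### New results

Our main theorem solves the problem.

**Theorem A.** *For every $k\ge70$ there is a graph with a $k$-tangle that is not induced by any vertex set.*

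Next, the factor $2$ in the theorem of Diestel, Elbracht and Jacobs cannot be replaced by $1+o(1)$.

**Theorem B.** *For every sufficiently large $k$ there is a graph with a $k$-tangle that extends to a tangle of order at least $(1+10^{-6})k$ but is not induced by any vertex set.*

Finally, the weights needed in the theorem of Elbracht, Kneip and Teegen grow polynomially in $k$.

**Theorem C.** *For every sufficiently large $k$ there is a graph with a $k$-tangle such that every weight function inducing it gives some vertex weight at least $k^{1/6-o(1)}$.*

**Theorem D.** *Every $k$-tangle in a graph is induced by a weight function of total weight $O(k^3)$. If the tangle extends to a $(k+g)$-tangle, where $1\le g\le k$, then total weight $O(k^3/g^2)$ suffices.*

Section 2 gives a general construction of tangles. Sections 3–6 prove the four theorems and are independent of one another.

## 2. Tangles from bicliques

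We describe a dense graph through its complement, in which separations become bicliques.

Let $H$ be a graph on a set $U$, with a distinguished subset $K\subseteq U$ called the *core*. A *biclique* is a pair $(L,R)$ of disjoint, possibly empty, subsets of $U$ such that $H$ contains all edges between $L$ and $R$. Its *size* is $|L|+|R|$. A *cell* is a nonempty independent set of $H$ with at most three vertices, at most one of which lies in $K$. No cell meets both sides of a biclique.

A *scheme* consists of $H$, $K$, an integer $t$ with $1\le t\le|U|$, and a family of subsets of $U$ called *big*, such that:

* **(S1)** Every biclique of size at least $t$ has a big side.
* **(S2)** For any three big sets, not necessarily distinct, some cell meets all three.

By (S2), the empty set is not big and no biclique has two big sides.

Let $G$ be the complement of $H$ together with, for each cell $T$, a set of $3|U|$ new vertices with neighbourhood $T$. We call the new vertices *markers*.

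**Lemma 1.** *For any scheme and $k=|U|-t+1$, the following set of separations is a $k$-tangle of $G$:*
$$\tau=\{(A,B): |A\cap B|<k\text{ and }U\setminus A\text{ is big}\}.$$

*Proof.* If $(A,B)$ has order less than $k$, then $(U\setminus B,U\setminus A)$ is a biclique of size at least $t$. Exactly one of its sides is big, so $\tau$ contains exactly one of $(A,B)$ and $(B,A)$.

Given three separations $(A_i,B_i)\in\tau$, choose a cell $T$ meeting all three sets $U\setminus A_i$. Some marker for $T$ lies in none of the three separators $A_i\cap B_i$. It has a neighbour in each $B_i\setminus A_i$, so it lies in no $A_i$. ∎

These tangles thus satisfy the stronger axiom $A_1\cup A_2\cup A_3\ne V$ used in [2].

**Padding.** We may add isolated vertices to $H$, outside the core, and declare every set containing one of them big. This preserves (S1). It also preserves (S2): represent each set that contains a new vertex by such a vertex, and each remaining set by one vertex of a common old cell. So a scheme yields a $k$-tangle for every $k\ge |U|-t+1$.

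Given a weight function $w$ on $G$, write $c$ for the total weight of the markers. For $R\subseteq U$, write $c(R)$ for the total weight of the markers with a neighbour in $R$. If $w$ is the indicator function of a set $X$, put
$$Y=U\setminus X,\qquad y(Z)=|Y\cap Z|.$$

**Lemma 2.** *Let $(L,R)$ be a biclique of size at least $t$ with $R$ big. If $w$ induces $\tau$, then*
$$w(R)-w(L)+2c(R)-c>0.\tag{1}$$
*If a set $X$ induces $\tau$, then*
$$y(R)-y(L)+2|L|+c-2c(R)<t.\tag{2}$$

*Proof.* Let $B$ consist of $U\setminus L$ and the markers with a neighbour in $R$. Let $A$ consist of $U\setminus R$ and all other markers. Since no cell meets both $L$ and $R$, the pair $(A,B)$ is a separation. It has order $|U|-|L|-|R|<k$ and lies in $\tau$. The left side of (1) is $w(B)-w(A)$, which proves (1).

Now let $X$ induce $\tau$, and put $\delta=|X\cap B|-|X\cap A|>0$. We claim that $\delta\ge k-|A\cap B|$. Otherwise, choose a set $Z$ of $\delta$ vertices of $X\setminus A$. The separation $(A\cup Z,B)$ has order less than $k$, yet its sides contain equally many vertices of $X$, a contradiction. Hence
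$$|R|-y(R)-|L|+y(L)+2c(R)-c=\delta\ge |L|+|R|-t+1,$$
which is (2). ∎

## 3. The counterexample: proof of Theorem A

### Construction

Let $P$ be a set of five *points*. For each of the ten triples $\ell\subseteq P$, take a set $D_\ell$ of three new vertices. For each of the ten pairs $\pi\subseteq P$, take sets $E_\pi$ and $F_\pi$ of two new vertices each. Write $D,E,F$ for the respective unions. Then $U=P\cup D\cup E\cup F$ has $5+30+20+20=75$ vertices. The edges of $H$ are:

* all edges between $D_\ell$ and $\ell$, for each triple $\ell$;
* all edges between $E_\pi$ and $\pi\cup F_\pi$, for each pair $\pi$.

Let $K=P$ and $t=6$, so that $|U|-t+1=70$. For $Q\subseteq U$ put
$$\omega(Q)=|Q\cap P|+2\,|\{\pi: Q\cap E_\pi\ne\emptyset\}|.$$
Call $Q$ *big* if it meets $D\cup F$ or $\omega(Q)\ge6$. Note that $D\cup F$ is independent, and that every big set avoiding $D\cup F$ meets $E$.

The idea is that an inducing set can omit at most five vertices of $U$. But it must omit three points, and each pair of omitted points forces a further omission.

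### Verification of (S1)

Consider a biclique of size at least $6$. We may assume that it lies in $P\cup E$. If one side is empty, the other has $\omega\ge6$.

Otherwise one side lies in $P$ and the other in $E$. If the side in $P$ had at least two points, the biclique would lie in some $\pi\cup E_\pi$, which has only four vertices. So the side in $E$ has at least five vertices. It meets at least three sets $E_\pi$ and is big.

### Verification of (S2)

Let $Q_1,Q_2,Q_3$ be big. If all three meet $D\cup F$, choose a vertex of each there.

Suppose exactly two of them, $Q_1$ and $Q_2$, meet $D\cup F$, and choose $x_i\in Q_i\cap(D\cup F)$ for $i=1,2$. Each $N_H(x_i)$ is a triple of points or a set $E_\pi$. Since $|P|=5$, we have $\omega(N_H(x_1)\cup N_H(x_2))\le5$. So $Q_3$ has a vertex outside this union, which completes a cell.

Finally, suppose $Q_2,Q_3\subseteq P\cup E$, and choose $x\in Q_1\setminus P$. The set $N_H(x)\cap(P\cup E)$ is a triple of points, a pair of points, or a set $E_\pi$. Hence $Q_i'=Q_i\setminus N_H(x)$ satisfies $\omega(Q_i')\ge3$ for $i=2,3$.

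* If both $Q_2'$ and $Q_3'$ meet $E$, choose a vertex of $E$ from each.
* If exactly one meets $E$, choose $e\in E$ from it. The other contains at least three points; choose one not adjacent to $e$.
* If neither meets $E$, then $N_H(x)=E_\pi$ for some $\pi$. Both sets then contain at least four of the five points; choose a common point.

In each case the chosen vertices and $x$ form a cell.

Lemma 1 and padding now give a $k$-tangle $\tau$ for every $k\ge70$.

### No set induces $\tau$

Suppose $X$ induces $\tau$. Apply (2) to the bicliques $(\ell,D_\ell)$, $(E_\pi,\pi\cup F_\pi)$ and $(\emptyset,P\cup E)$. This gives
$$y(\ell)\ge 1+c-2c(D_\ell),\tag{3}$$
$$y(E_\pi)\ge y(\pi)-1+c-2c(\pi)-2c(F_\pi),\tag{4}$$
$$y(P)+y(E)\le5-c+2c(P)+2c(E).\tag{5}$$

We first show that $X$ contains no marker. Put $c_D=\sum_\ell c(D_\ell)$ and $c_F=\sum_\pi c(F_\pi)$. A cell has at most three vertices and at most one point, so
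$$c(P)+c(E)+c_D+c_F\le3c,\qquad \sum_\pi c(\pi)=4c(P).$$
Each point lies in six triples, so summing (3) gives
$$6y(P)\ge10+10c-2c_D.\tag{6}$$
Each point lies in four pairs. Summing (4), and then using (5) and $c(P)\le c$, gives
$$5y(P)\le 15-11c+10c(P)+2c(E)+2c_F\le15+3c-2c_D.\tag{7}$$
Subtracting (7) from (6) yields $y(P)\ge7c-5$. Since $y(P)\le5$, we have $c\le1$.

Suppose $c=1$. By (7), $y(P)\le3$, so two points lie outside $Y$. The three triples containing both have $y(\ell)\le1$, and hence $c(D_\ell)=1$ by (3). Thus $c_D=3$. Now (6) gives $y(P)\ge3$ and (7) gives $y(P)\le2$, a contradiction.

So $c=0$. By (3), $Y$ meets every triple of $P$, and therefore contains at least three points. By (4), $Y$ meets $E_\pi$ for each of the three pairs $\pi$ among three such points. Thus $y(P)+y(E)\ge6$, contradicting (5). This proves Theorem A. ∎

## 4. Extendable tangles: proof of Theorem B

### Construction

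The core $K$ consists of $N$ disjoint pairs, each with its vertices labelled $u$ and $v$. Let $m=3000$. For every $j\in[m]$, each pair is in one of four *states*. A state specifies a left set and a right set:

| state | frequency | left set | right set |
|---|---|---|---|
| 1 | $1/3$ | $\{u,v\}$ | $\emptyset$ |
| 2 | $1/3$ | $\emptyset$ | $\{v\}$ |
| 3 | $1/6$ | $\emptyset$ | $\{u\}$ |
| 4 | $1/6$ | $\{v\}$ | $\{u,v\}$ |

Let $\Omega$ be the set of words in $[4]^m$ with exactly these frequencies, and let $N$ be a positive multiple of $72|\Omega|$. Assign a word of $\Omega$ to each pair, using all words equally often. The $j$th letter is the state of the pair at $j$. Let $\Lambda_j$ be the union of all left sets at $j$, and $\Pi_j$ the union of all right sets at $j$.

For each $j$, take sets $E_j$ of $N$ new vertices and $F_j$ of $2N$ new vertices, with unions $E$ and $F$. Then $U=K\cup E\cup F$ has $9002N$ vertices. The edges of $H$ are:

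* all edges between different pairs of the core;
* all $E_j$–$F_j$, $E_j$–$\Pi_j$ and $F_j$–$\Lambda_j$ edges, for each $j$.

Put
$$t_0=2N+\tfrac{53}{36}N+1,\qquad t=2N+\tfrac{107}{72}N=\tfrac{251}{72}N .$$
Call $Q$ *big* if it meets $F$, or if there is a biclique $(L,Q)$ of size at least $t_0$ with $L\subseteq K$.

### This is a scheme with threshold $t_0$

The set $E$ is independent, so a biclique avoiding $F$ has a side contained in $K$. This gives (S1).

For (S2), note that a big set avoiding $F$ has at least $t_0-2N>N$ vertices in $E$. It therefore meets at least two sets $E_j$.

Given three big sets, choose a vertex in $F$ from each that meets $F$. If all three meet $F$, we have a cell. If the chosen vertices all lie in one $F_j$, or there are none, choose vertices of the remaining sets in $E\setminus E_j$, with $j$ arbitrary in the latter case.

In the remaining case we have chosen vertices in $F_i$ and $F_j$ with $i\ne j$, and the third set $Q$ avoids $F$. Any vertex of $Q$ outside $E_i\cup E_j\cup\Lambda_i\cup\Lambda_j$ completes a cell. Suppose there is none, and let $(L,Q)$ witness that $Q$ is big. Then $Q$ meets both $E_i$ and $E_j$, so
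$$L\subseteq\Pi_i\cap\Pi_j,\qquad Q\cap K\subseteq\Lambda_i\cup\Lambda_j.$$
The two vertices of a pair are not adjacent in $H$, so they cannot lie on opposite sides of the biclique. Hence a pair in state $a$ at $i$ and state $b$ at $j$ contributes at most $\psi_{ab}$ vertices to $L\cup Q$, where
$$\psi=\begin{pmatrix}2&2&2&2\\2&1&0&1\\2&0&1&1\\2&1&1&2\end{pmatrix}.$$

For any word $(a_1,\dots,a_m)\in\Omega$, the mean of $\psi_{a_ia_j}$ over all $(i,j)\in[m]^2$ is $53/36$. Its mean over $i=j$ is $54/36$, so its mean over $i\ne j$ is less than $53/36$. Since $\Omega$ is invariant under permuting positions, the mean over all words for any fixed $i\ne j$ is also less than $53/36$. Therefore
$$|L|+|Q|\le2N+\tfrac{53}{36}N<t_0,$$
a contradiction. This proves (S2).

Given a large $k$, take the largest admissible $N\le k/9002$, and pad $H$ to $k+t-1$ vertices. The same data form a scheme with the larger threshold $t$. Lemma 1 gives a $k$-tangle $\tau$ for threshold $t$, contained in the tangle for threshold $t_0$. The latter has order
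$$k+t-t_0=k+N/72-1\ge(1+10^{-6})k .$$

### No set induces $\tau$

Suppose $X$ induces $\tau$. By (S1), every subset of $U$ of size at least $t$ is big. Among twelve disjoint $t$-subsets of $U$, some set $R$ has $c(R)\le c/4$. Applying (2) to $(\emptyset,R)$ gives $c<2t$. Applying it to $(\emptyset,U)$ gives $y(U)<t+c$. Hence
$$y(E)+4c<11t=\tfrac{2761}{72}N.\tag{8}$$

For each $j$, define a biclique $(L_j,R_j)$ as follows. Put $E_j$ in $L_j$ and $F_j$ in $R_j$. For a pair in state 1, 2 or 3, put its left set in $L_j$ and its right set in $R_j$. For a pair in state 4, put both vertices in $R_j$ if both lie in $Y$; otherwise put $v$ in $L_j$ and leave out $u$. This biclique has size at least $4N\geq t$, and $R_j$ is big.

The contribution of one pair to $y(R_j)-y(L_j)+2|L_j|$ is as follows.

| $Y\cap\{u,v\}$ | state 1 | state 2 | state 3 | state 4 | mean over $j$ |
|---|---|---|---|---|---|
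| $\emptyset$ | 4 | 0 | 0 | 2 | $5/3$ |
| $\{u\}$ | 3 | 0 | 1 | 2 | $3/2$ |
| $\{v\}$ | 3 | 1 | 0 | 1 | $3/2$ |
| $\{u,v\}$ | 2 | 1 | 1 | 2 | $3/2$ |

A core vertex lies in at most $m/2$ of the sets $R_j$, and any other vertex lies in at most one. So a cell meets at most $m/2+2$ of them, which gives $\sum_j(c-2c(R_j))\ge-4c$. Summing (2) over $j$, we obtain
$$2Nm+\tfrac32Nm-y(E)-4c<mt.$$
Thus $y(E)+4c>\frac{3000}{72}N$, contradicting (8). This proves Theorem B. ∎

## 5. Large weights: proof of Theorem C

Let $W$ be a large integer. We construct a scheme on $W^{6+o(1)}$ vertices whose tangle, with any amount of padding, is induced by no weight function with values at most $W$. This implies Theorem C.

The core will consist of many copies of a tournament that no small nonzero integer weighting can balance. A Hadamard matrix detects these imbalances, and so forces almost all copies to have weight zero. Other separations then give a contradiction.

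### A tournament

Let $q$ be the least odd integer with $\lambda=\operatorname{lcm}(1,3,\dots,2q-1)>W$. The standard bound $\operatorname{lcm}(1,\dots,n)\ge2^{n-1}$ gives $q=O(\log W)$. Minimality gives $\lambda\le4q^2W$.

Take a regular tournament on $[q]$ and substitute a regular tournament on $2j-1$ vertices for vertex $j$. The resulting tournament has $r=q^2$ vertices, which we identify with $[r]$. Let $\Theta$ be its skew-symmetric matrix, with entries $\pm1$ off the diagonal. Let $\mu$ take the value $\lambda/(2j-1)$ on the $j$th class. Then
$$\Theta\mu=0,\qquad \sum_\rho\mu_\rho\le2r\mu_{\min}.$$
Every principal submatrix of $\Theta$ of the even order $r-1$ is its own inverse modulo $2$. So $\mu$ spans the kernel of $\Theta$. It follows that
$$\text{if }x\in\{0,\dots,W\}^r\text{ is nonzero, then }\Theta x\text{ is not a constant vector.}\tag{9}$$
Indeed, if $\Theta x$ is constant, then $\mu^{\mathsf T}\Theta x=0$ forces $\Theta x=0$, so $x$ is proportional to $\mu$. Its entry on the first class is then a positive integer divisible by $1,3,\dots,2q-1$, and so exceeds $W$.

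### Parameters

Let $f$ be a power of two with $5\log_2W\le f<10\log_2W$. Put $D=272fr^3W$. Let $b$ be a power of two with $2rD^2\le b<4rD^2$, and put $N=2fb$.

Let $\nu$ be the least multiple of $\mu$ by an even integer such that $d=\nu_{\min}/2$ is at least $2N$. Put $M=2\sum_\rho\nu_\rho$. Then
$$4d\le M\le8rd,\qquad N,\,d,\,M=W^{2+o(1)}.$$

### Construction

The core is $K=[N]\times[r]$. We call $\{\gamma\}\times[r]$ *copy* $\gamma$. Divide the copies into $b$ *blocks* of $2f$ copies each. Let $K_\beta$ be the set of core vertices in block $\beta$.

We take disjoint *groups* of indices. Each group has $M$ indices, divided into $M/2$ pairs of *twins*, and has a *home block*. To each index $i$ and copy $\gamma$ we assign a row $\rho(i,\gamma)\in[r]$, with twins receiving the same row. Only the multiplicities of the rows are prescribed.

* For each block $\beta$ there is a *base group* with home block $\beta$. In every copy, row $\rho$ is assigned to $\nu_\rho$ of its twin pairs.
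* Fix a Hadamard matrix of order $N$, which exists as $N$ is a power of two. For each $\rho\in\{2,\dots,r\}$ and each $\eta\in\{\pm1\}^N$ such that $\eta$ or $-\eta$ is a row of this matrix, there is a *test group* with home block $1$. In copy $\gamma$, the multiplicities over its twin pairs are given by $\nu+\eta_\gamma d(e_\rho-e_1)$, where $e_1,\dots,e_r$ are the unit vectors.

There are at most $2rN$ groups. So the number of twin pairs is at most $rNM=W^{4+o(1)}\le\frac12\binom{2f}{f}$. We can therefore give each index $i$ a set $\Phi_i$ of $f$ copies in its home block, so that all the $\Phi_i$ are distinct and twins receive complementary sets. Define $\sigma_i\colon K\to\{-1,0,1\}$ by
$$\sigma_i(\gamma,a)=\begin{cases}1&\text{if }\gamma\in\Phi_i,\\ \Theta_{\rho(i,\gamma),a}&\text{otherwise.}\end{cases}$$
All multiplicities are at least $d$, and twins have disjoint sets $\Phi_i$. Hence
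$$\text{for every }x\in K,\text{ each group has at least }d\text{ indices }i\text{ with }\sigma_i(x)=0.\tag{10}$$

The set $U$ consists of $K$ and all *arcs* $(i,j)$, where $i\neq j$ are indices in the same group. Thus $|U|=W^{6+o(1)}$. Let $\operatorname{in}(i)$ and $\operatorname{out}(i)$ be the sets of arcs with head $i$ and with tail $i$, respectively. We call these sets *stars*. Put
$$L_i=\sigma_i^{-1}(-1)\cup\operatorname{out}(i),\qquad R_i=\sigma_i^{-1}(1)\cup\operatorname{in}(i).$$
Let $H$ have all $L_i$–$R_i$ edges, for all $i$, and no others. Each biclique $(L_i,R_i)$ has size
$$t=2(M-1)+|K|-(N-f).$$

We need two properties of $H$. First,
$$|L_i\cup L_j|+|R_i\cap R_j|<t\qquad\text{for }i\ne j.\tag{11}$$
Indeed, the left side counts $2(M-1)$ arcs and the core vertices at which $\min(\sigma_i,\sigma_j)\ne0$. By skew-symmetry, this minimum has exactly one zero in each copy outside $\Phi_i\cap\Phi_j$. There are more than $N-f$ such copies.

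Second, the arc $(h,i)$ has neighbourhood $R_h\cup L_i$. Use (10) when $x$ is a core vertex. When $x$ is an arc, use that it lies in only one $R_h$ and only one $L_h$. This gives:

**(∗)** If $x\notin L_i$, then at least $d-1$ arcs of $\operatorname{in}(i)$ lie outside $N_H(x)$. If $x\notin R_i$, then at least $d-1$ arcs of $\operatorname{out}(i)$ lie outside $N_H(x)$.

### Big sets

Put $s=N+25$, so that $d-1-s\ge7$. A set *almost contains* a star if it misses at most $s$ of its arcs. A *bundle* is a set of seven arcs that lies in one star or is a *matching*, meaning that its tails are distinct and its heads are distinct.

Call $Q\subseteq U$ *big* if one of the following holds.

1. $Q$ almost contains some $\operatorname{in}(i)$.
2. For some $i\ne j$, the set $Q$ almost contains $\operatorname{out}(i)$ and $\operatorname{out}(j)$, and $Q\not\subseteq L_i\cup L_j$.
3. $Q$ contains a matching bundle, or bundles in three different stars.

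In particular, each $R_i$ is big.

### Verification of (S1)

Let $(L,R)$ be a biclique of size at least $t$, where $R$ has at least as many arcs as $L$. The two sides together have at least $2(M-1)-N$ arcs. Two arcs are adjacent in $H$ exactly when the head of one is the tail of the other.

Suppose $L$ contains two arcs. They share a tail or a head, since otherwise at most two arcs are adjacent to both. If they share the tail $i$, then all arcs of $R$ lie in $\operatorname{in}(i)$. Consequently all arcs of $L$ lie in $\operatorname{out}(i)$. Thus $R$ misses at most $N$ arcs of $\operatorname{in}(i)$ and is big. If they share a head, the same argument shows that $L$ is big.

Otherwise $R$ has at least $2(M-1)-N-1$ arcs. Assume that $R$ is not of type 3. By König's theorem, at most six stars cover its arcs. At most two of these contain seven or more arcs of $R$. So two stars cover all but at most $24$ arcs of $R$, and $R$ almost contains both.

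If one of the two is an in-star, then $R$ has type 1. Otherwise they are $\operatorname{out}(i)$ and $\operatorname{out}(j)$ with $i\ne j$, and (∗) implies $L\subseteq R_i\cap R_j$. By (11), $R\not\subseteq L_i\cup L_j$. So $R$ has type 2.

### Verification of (S2)

Two bundles *clash* if one lies in $\operatorname{in}(i)$ and the other in $\operatorname{out}(i)$, for the same $i$. For two bundles that do not clash, at most $7$ of the $49$ pairs $(e,e')$ have the head of $e$ equal to the tail of $e'$. So at most $14$ of these pairs are adjacent. Since $3\cdot14/49<1$, choosing one arc at random from each shows that any three pairwise non-clashing bundles are met by a cell.

Given three big sets, fix a type for each. Choose a bundle in each, in order of increasing type, avoiding clashes with earlier choices. For types 1 and 2, use the stars in the definition. The choice is always possible for types 1 and 3.

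For a set $Q_3$ of type 2, with indices $i$ and $j$, the choice fails only if the other two sets $Q_1$ and $Q_2$ almost contain $\operatorname{in}(i)$ and $\operatorname{in}(j)$, respectively. In that case take $x\in Q_3\setminus(L_i\cup L_j)$. By (∗), both $Q_1\cap\operatorname{in}(i)$ and $Q_2\cap\operatorname{in}(j)$ contain bundles outside $N_H(x)$. These do not clash, so we can choose non-adjacent arcs from them. Together with $x$, these arcs form the required cell.

### Small weights do not induce the tangle

Suppose $w\le W$ induces the tangle. Let $w_\gamma\in\{0,\dots,W\}^r$ be its restriction to copy $\gamma$. Let $c_\beta$ denote $c(K_\beta)$, so that $\sum_\beta c_\beta\le c$. Note that $w(K_\beta)\le2frW$.

Sum (1) over the bicliques $(L_i,R_i)$ of one group, with home block $\beta$. Each arc of the group occurs once with each sign, so the weights of the arcs cancel.

If we ignore the modifications on the sets $\Phi_i$, the core contributes $0$ for a base group, since $\nu^{\mathsf T}\Theta=0$. For the test group of $(\rho,\eta)$, it contributes
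$$2d\sum_\gamma\eta_\gamma\Delta_{\gamma\rho},\qquad\text{where }\Delta_{\gamma\rho}=(\Theta w_\gamma)_\rho-(\Theta w_\gamma)_1.$$
The modifications add at most $2Mw(K_\beta)$. Each unit of marker weight contributes at most $M$.

Consider the base group of $\beta$. For $x\in K\setminus K_\beta$, the values $\sigma_i(x)$ sum to zero, and at least $4d$ of them vanish. So $x$ lies in at most $M/2-2d$ of the sets $R_i$. Hence each unit of weight on a marker with no neighbour in $K_\beta$ contributes at most $2(M/2-2d+3)-M\le-d$. We obtain
$$0<2Mw(K_\beta)+Mc_\beta-d(c-c_\beta).$$
Since $M\le8rd$, this gives
$$c<16r\,w(K_\beta)+(8r+1)c_\beta\qquad\text{for every block }\beta.\tag{12}$$
Choosing $\beta$ with $c_\beta\le c/b$, and using $b\ge16r+2$, we find $c<64fr^2W$.

The test groups of $(\rho,\eta)$ and $(\rho,-\eta)$ now give
$$\Big|\sum_\gamma\eta_\gamma\Delta_{\gamma\rho}\Big|\le\frac M{2d}\,(4frW+c)\le D.$$
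By orthogonality of the Hadamard matrix, $\sum_\gamma\Delta_{\gamma\rho}^2\le D^2$ for each $\rho$. The $\Delta_{\gamma\rho}$ are integers, so (9) shows that at most $rD^2$ copies have $w_\gamma\ne0$. Also, at most $c<D$ blocks have $c_\beta>0$.

Since $b\ge2rD^2$, some block has $w(K_\beta)=c_\beta=0$. For this block, (12) says that $c<0$, which is impossible. This proves Theorem C. ∎

## 6. Polynomial weights suffice: proof of Theorem D

We first find a probability measure that induces the tangle with a definite margin, and then sample from it. The first step is a quantitative form of the argument of Elbracht, Kneip and Teegen [6].

Order separations by $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. The *join* of these two separations is $(A\cup A',B\cap B')$, and their *meet* is $(A\cap A',B\cup B')$. By the tangle axiom, if the join of two members of a $k$-tangle has order less than $k$, then it lies in the tangle.

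**Lemma 3.** *Let $\tau$ be a $k$-tangle that extends to a $(k+g)$-tangle $\tau'$, where $0\le g\le k$. Put $\alpha=\max(g,1)/(3k)$. There is a probability measure $p$ on $V$ with $p(B)-p(A)\ge\alpha$ for all $(A,B)\in\tau$.*

*Proof.* For a separation $a=(A,B)$, write $|a|$ for its order, $\sigma_a=1_B-1_A$ and $z_a=1_{A\cap B}$. Checking one vertex at a time gives
$$|a\vee a'|+|a\wedge a'|=|a|+|a'|,\qquad |a\vee a'|-|a\wedge a'|=\langle\sigma_a,z_{a'}\rangle+\langle\sigma_{a'},z_a\rangle.\tag{13}$$
By the minimax theorem, it suffices to show that for every probability distribution $(x_a)$ on $\tau$, the vector $\sigma=\sum x_a\sigma_a$ has an entry at least $\alpha$. Put $z=\sum x_az_a$. This vector is nonnegative and has sum less than $k$.

Suppose $g=0$. Increasing $a$ decreases $\sigma_a$ pointwise, so we may assume that the distribution is supported on maximal elements. If some $a=(A,B)$ has $x_a\ge2/3$, then $\sigma\ge1/3$ on the nonempty set $B\setminus A$. Otherwise $\sum x_a^2\le2/3$. Two distinct maximal elements have a join of order at least $k$, and hence a meet of order at most $k-2$. By (13),
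$$\langle\sigma,z\rangle\ge1-\sum x_a^2\ge1/3.$$
So some entry of $\sigma$ is at least $1/(3k)$.

Suppose $g\ge1$. Move the mass of each $a\in\tau$ to a maximal element of $\tau'$ above it. Let $\sigma'\le\sigma$ and $z'$ be the resulting averages.

Every maximal $a'\in\tau'$ has order exactly $k+g-1$, since otherwise we could add a vertex to its first side. For $a\in\tau$, the join $a\vee a'$ either equals $a'$ or has order at least $k+g$. Thus $|a\vee a'|\ge k+g-1$, and so $|a\wedge a'|\le k-1$. By (13),
$$\langle\sigma,z'+z\rangle\ge\langle\sigma,z'\rangle+\langle\sigma',z\rangle\ge g.$$
The nonnegative vector $z'+z$ has sum at most $3k$, so some entry of $\sigma$ is at least $g/(3k)$. ∎

The use of VC-dimension to sample against small separators goes back to Kleinberg [10] and to Feige and Mahdian [7]. We include a proof of the version we need.

**Lemma 4.** *Let $\mathcal F$ consist of all sets $S\subseteq V$ with $|S|\le k$, together with the vertex sets of all components of $G-S$ for such $S$. Then $\mathcal F$ has VC-dimension $O(k)$.*

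*Proof.* Let $Z$ be shattered by $\mathcal F$, and put $n=|Z|$. A *$Z$-path* is a path with two distinct ends in $Z$.

There are no $k+1$ disjoint $Z$-paths. Otherwise some member of $\mathcal F$ would contain exactly one end of each. Having more than $k$ vertices, it would be a component of some $G-S$. But then $S$ would meet all $k+1$ paths.

Gallai's theorem [8] states that if there are no $k+1$ disjoint $Z$-paths, then some set $\Gamma$ of at most $2k$ vertices meets all $Z$-paths. So the vertices $z\in Z\setminus\Gamma$ lie in distinct components $G_z$ of $G-\Gamma$.

Let $C$ be a component of $G-S$, where $|S|\le k$. If $C$ avoids $\Gamma$, then $|C\cap Z|\le1$. Otherwise, whenever $G_z$ avoids $S$, we have $z\in C$ exactly when $G_z$ has a neighbour in $C\cap\Gamma$. Thus $C\cap Z$ is determined by three things: the set $C\cap\Gamma$, the at most $k$ vertices $z$ for which $G_z$ meets $S$, and which of those vertices lie in $C$. Counting traces on $Z$ gives
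$$2^n\le n+1+(2^{3k}+1)\sum_{j\le k}\binom nj .$$
For $n\ge k$ the sum is at most $(en/k)^k$. Hence $n=O(k)$. ∎

*Proof of Theorem D.* We use the following sampling theorem [11, 13]. Let a family of subsets of a finite set have VC-dimension at most $h$, where $h\ge1$. For every probability measure $p$ on that set and every $0<\delta<1$, there is a nonempty multiset of $O(h/\delta^2)$ points whose empirical measure $\hat p$ differs from $p$ by at most $\delta$ on every member of the family.

Apply this to the family $\mathcal F$ of Lemma 4 and the measure $p$ of Lemma 3, with $\delta=\alpha/4$. Let $w(v)$ be the multiplicity of $v$ in the multiset. The total weight is $O(k/\alpha^2)$, as required. It remains to show that $w(A)<w(B)$ for each maximal $(A,B)\in\tau$, since this implies the same inequality for all members of $\tau$.

Put $S=A\cap B$ and $R=B\setminus A$. We claim that $R$ is a single component of $G-S$. Otherwise, split it into nonempty sets $R_1,R_2$ with no edges between them. By maximality of $(A,B)$, both $(S\cup R_1,A\cup R_2)$ and $(S\cup R_2,A\cup R_1)$ lie in $\tau$. Together with $(A,B)$, they violate the tangle axiom.

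So $R,S\in\mathcal F$, and
$$\hat p(B)-\hat p(A)=2\hat p(R)+\hat p(S)-1\ge p(B)-p(A)-3\delta\ge\alpha/4>0 .$$
Hence $w$ induces $\tau$. ∎

## 7. Remaining questions

We have not optimised the constants. The least order of a graph tangle not induced by a set lies between $4$ and $70$. The asymptotically best extension factor that guarantees an inducing set lies between $1+10^{-6}$ and $2$. The largest vertex weight needed for a $k$-tangle lies between $k^{1/6-o(1)}$ and $O(k^3)$. It would be interesting to determine any of these three quantities.
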